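\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}

\begin{document}

\title[The Balian--Low theorem for exact $(C_q)$-systems]{A short proof of the Balian--Low theorem\\ for exact $(C_q)$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nitzan and Olsen determined, up to a critical curve of exponents, how well the generator of an exact Gabor system with $\ell^q$ control over the coefficients can be localised in time and frequency. We give a short proof of both halves of their theorem by writing the Zak transform as a sum of dyadic layers. One estimate gives the obstruction, and one explicit series gives all the examples, including the compactly supported ones. The obstruction also holds on the whole critical curve.
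\end{abstract}

\maketitle

\section{Introduction}

The integer translates and modulates of a function $g\in L^2(\R)$ form the Gabor system
\[
G(g):=\{\e^{2\pi\im mt}g(t-n)\}_{(m,n)\in\Z^2}.
\]
Theorems of Balian--Low type say that good spanning properties of $G(g)$ are incompatible with fast decay of both $g$ and $\hat g$. For $0<r\le s<\infty$, we call $g$ \emph{$(r,s)$-localised} if
\begin{equation}\label{moments}
\int_\R|\xi|^r|\hat g(\xi)|^2\dif\xi<\infty
\qquad\text{and}\qquad
\int_\R|t|^s|g(t)|^2\dif t<\infty .
\end{equation}
We also allow $s=\infty$, in which case the second condition means that $g$ has compact support. Throughout, $u=1/r>0$ and $v=1/s\ge0$.

\subsection{Riesz bases and exact systems}
The generator of a Riesz basis cannot be $(2,2)$-localised \cite{balian,low}. More generally, it cannot be $(r,s)$-localised when $u+v\le1$ \cite{bcps,gautam,grochenig96}, and this range is optimal \cite{bcgp}. If $G(g)$ is only required to be \emph{exact}, that is, complete and minimal, then the forbidden range is $3u+v\le1$. This is due to Daubechies and Janssen \cite{dj} for $r=s$, and to Heil and Powell \cite{hp} in general.

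\subsection{The intermediate systems}
Nitzan and Olsen \cite{no} connected these two results by means of a notion of Nitzan and Olevskii \cite{nol}.

\begin{definition}
Let $q\ge2$. A system $\{f_n\}$ in a Hilbert space is a \emph{$(C_q)$-system} if, for some constant $C$, each vector $f$ is a limit of finite sums $\sum a_nf_n$ with $\|a\|_{\ell^q}\le C\|f\|$.
\end{definition}

Recall also that $\{f_n\}$ is a \emph{Bessel system} if $\sum|\langle f,f_n\rangle|^2\le C\|f\|^2$ for all $f$. Riesz bases are the same as exact Bessel $(C_2)$-systems.

\subsection{The main result}
For equal exponents, the result reads as follows.

\begin{theorem}[The symmetric case]\label{symmetric}
Let $2<q<\infty$. An exact $(C_q)$-system $G(g)$ with an $(r,r)$-localised generator exists if and only if $r<4(q-1)/q$.
\end{theorem}

In general, the threshold is the broken line $\Gamma_q$ in the sector $0\le v\le u$ given by
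\begin{equation}\label{curve}
\begin{aligned}
\frac{3q-2}{q+2}\,u+v&=1 &&\text{if } u+3v\le1,\\
u+v&=\frac{q}{2(q-1)} &&\text{if } u+3v>1.
\end{aligned}
\end{equation}
A point is \emph{below} $\Gamma_q$ if, in the equation that applies to it, the left side is smaller than the right side. It is \emph{above} $\Gamma_q$ if the left side is larger. Theorem \ref{symmetric} is the case $u=v$ of the next theorem.

\begin{theorem}\label{main}
Let $2<q<\infty$, $0<r<\infty$ and $r\le s\le\infty$.
\begin{enumerate}[label=$(\alph*)$]
\item If $(1/r,1/s)$ is below or on $\Gamma_q$, then no $(r,s)$-localised function generates an exact $(C_q)$-system in $L^2(\R)$.
\item If $(1/r,1/s)$ is above $\Gamma_q$, then some $(r,s)$-localised function generates an exact Bessel $(C_q)$-system in $L^2(\R)$.
\end{enumerate}
\end{theorem}

For points off $\Gamma_q$, this is the main theorem of Nitzan and Olsen \cite[Theorem 2]{no}, who left the curve itself open. Nitzan, Northington and Powell later settled the symmetric critical point and a large part of the non-symmetric ones \cite[Theorems 1.11 and 5.3]{northington}. Our purpose is to give a simpler proof. It treats all points of $\Gamma_q$ alike.

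The proof of $(a)$ in \cite{no} uses higher order differences, estimates for the Fourier coefficients of singular test functions, and the theorem of Heil and Powell. The approach of \cite{northington} goes through Fourier multipliers and embedding theorems for fractional and anisotropic Sobolev spaces. We keep the strategy of these papers, which is to show that the Zak transform has too deep a zero. However, we measure the depth directly on the time--frequency plane, so no function spaces or case distinctions are needed.

The larger saving is in $(b)$, for which we know of no proof other than that of \cite{no}. There, each segment of $\Gamma_q$ has its own construction, the case $s=\infty$ requires a further change, and most of the work lies in estimating the fractional smoothness of singular functions. Here we add up smooth bumps whose values at any given point lie in a common quadrant of the complex plane. The localisation then follows from the triangle inequality, and the lower bound for the Zak transform follows from the absence of cancellation.

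\subsection{The structure of the paper}
Section \ref{reformulation} rewrites the curve as a single equation and passes to the Zak transform. Section \ref{smoothness} contains the dyadic decomposition, from which part $(a)$ is deduced in Section \ref{first}. The bumps are introduced in Section \ref{blocks} and summed in Section \ref{second}. Section \ref{remarks} treats $q=\infty$. Only textbook facts are used without proof.

\section{A reformulation}\label{reformulation}

\subsection{Notation}
We use the normalisation $\hat g(\xi)=\int g(t)\e^{-2\pi\im t\xi}\dif t$, and write $\hat f(m,n)$ for the Fourier coefficients of a function on $Q=[0,1]^2$. The constants implied by $\lesssim$ and $\gtrsim$ may depend on $g$, on the exponents and on fixed auxiliary functions, but never on running indices or variables. Put
\[
\delta=\frac12-\frac1q\in\Big(0,\frac12\Big),\qquad
\lambda=\frac{1-u-v}{2},\qquad w=\max\{v,\lambda\}.
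\]
Then $w=\lambda$ exactly when $u+3v\le1$, and
\[
\lambda-\delta(u+w)=
\begin{cases}
\frac{q+2}{4q}\big(1-\frac{3q-2}{q+2}\,u-v\big)&\text{if }u+3v\le1,\\[4pt]
\frac{q-1}{q}\big(\frac{q}{2(q-1)}-u-v\big)&\text{if }u+3v>1.
\end{cases}
\]
Thus $\Gamma_q$ has the equation
\begin{equation}\label{one}
\lambda=\delta(u+w),
\end{equation}
with $>$ in place of $=$ below the curve, and $<$ above it. Moreover,
\begin{equation}\label{less}
\lambda<u\qquad\text{on and above }\Gamma_q,
\end{equation}
because $\lambda\ge u$ gives $w=\lambda$ and $\delta(u+w)\le2\delta\lambda<\lambda$.

\subsection{The Zak transform and $(C_q)$-systems}
We need the following standard properties of the Zak transform
\[
Zg(x,y)=\sum_{k\in\Z}g(x-k)\e^{2\pi\im ky};
\]
see \cite[Chapter 8]{grochenig01}. It is unitary from $L^2(\R)$ onto $L^2(Q)$. The function $Zg$ is \emph{quasi-periodic}, meaning that
\[
Zg(x,y+1)=Zg(x,y),\qquad Zg(x+1,y)=\e^{2\pi\im y}Zg(x,y),
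\]
so $|Zg|$ is periodic. Finally, $Z$ sends $\e^{2\pi\im mt}g(t-n)$ to $\e^{2\pi\im(mx-ny)}Zg$. Hence finite linear combinations of $G(g)$ correspond to products $P\,Zg$, where $P$ is a trigonometric polynomial with the same coefficients.

Part $(a)$ of the next lemma and inequality \eqref{multiplier} come from \cite[Section 2]{no}. Testing such an inequality on a small box is a standard device for Fourier multipliers; compare \cite{northington}. We give the proofs in full.

\begin{lemma}\label{criterion}
Let $g\in L^2(\R)$ have a bounded Zak transform.
\begin{enumerate}[label=$(\alph*)$]
\item If $1/Zg\in L^{1/\delta}(Q)$, then $G(g)$ is an exact Bessel $(C_q)$-system.
\item If $G(g)$ is an exact $(C_q)$-system, then $\sup_R|Zg|\gtrsim|R|^\delta$ for all axis-parallel rectangles $R$ with sides at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts go through the inequality
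\begin{equation}\label{multiplier}
\|\hat f\|_{\ell^q}\le C\|f\,Zg\|_2,\qquad f\in L^2(Q).
\end{equation}

$(a)$ The inner products of $h\in L^2(\R)$ with the elements of $G(g)$ are the Fourier coefficients of $Zh\,\overline{Zg}$. As $Zg$ is bounded and non-zero almost everywhere, the system is Bessel and complete. The conjugate exponent of $q$ satisfies $1/q'=\delta+1/2$, so the Hausdorff--Young and H\"older inequalities give
\[
\|\hat f\|_{\ell^q}\le\|f\|_{q'}\le\|1/Zg\|_{1/\delta}\,\|f\,Zg\|_2 .
\]
This is \eqref{multiplier}. It shows that each element of $G(g)$ has distance at least $1/C$ from the span of the others. It also shows that a finite linear combination within distance $\|h\|_2$ of $h$ has coefficients of $\ell^q$ norm at most $2C\|h\|_2$.

$(b)$ Given a trigonometric polynomial $P$, the $(C_q)$ property provides polynomials $P_k$ with $P_kZg\to PZg$ in $L^2(Q)$ and $\|\hat P_k\|_{\ell^q}\le C\|PZg\|_2$. A minimal system has a biorthogonal system, so $\hat P_k\to\hat P$ pointwise. Fatou's lemma gives \eqref{multiplier} for $P$. Since $Zg$ is bounded, it extends to $L^2(Q)$ by density.

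Let $R$ have sides $a,b\le1$, and let $f$ be its indicator function, taken modulo $\Z^2$. Then $|\hat f(m,n)|\ge(2/\pi)^2ab$ for $|m|\le1/(2a)$ and $|n|\le1/(2b)$, and there are at least $1/(4ab)$ such pairs. So \eqref{multiplier} gives $|R|^{1-1/q}\lesssim|R|^{1/2}\sup_R|Zg|$.
\end{proof}

\section{Smoothness of the Zak transform}\label{smoothness}

Estimating the $L^1$ norm of the short-time Fourier transform by the moments in \eqref{moments} is an idea of Gr\"ochenig \cite{grochenig96}. We do this on one dyadic shell at a time, in the manner of Littlewood--Paley theory.

\begin{lemma}\label{layers}
Let $g$ be $(r,s)$-localised, with $\lambda>0$. There are smooth quasi-periodic functions $F_j$ and a sequence $(c_j)\in\ell^2$ such that $Zg=\sum_{j\ge0}F_j$ and, for $|x|\le2$ and $y\in\R$,
\begin{equation}\label{bounds}
|F_j|\lesssim c_j2^{-j\lambda},\qquad
|\partial_xF_j|\lesssim c_j2^{j(u-\lambda)},\qquad
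|\partial_yF_j|\lesssim c_j2^{j(v-\lambda)}.
\end{equation}
In particular, $Zg$ is bounded and continuous, and it has a zero in $Q$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\|\varphi\|_2=1$. Set $\varphi_{t,\xi}(x)=\e^{2\pi\im\xi x}\varphi(x-t)$ and $V(t,\xi)=\langle g,\varphi_{t,\xi}\rangle$. The inversion formula \cite[Corollary 3.2.3]{grochenig01} states that
\begin{equation}\label{inversion}
g=\iint_{\R^2}V(t,\xi)\,\varphi_{t,\xi}\dif t\dif\xi
\end{equation}
weakly in $L^2(\R)$. By Plancherel's theorem,
\begin{align*}
\int|V(t,\xi)|^2\dif\xi&=\int|g(x)|^2|\varphi(x-t)|^2\dif x,\\
\int|V(t,\xi)|^2\dif t&=\int|\hat g(\eta)|^2|\hat\varphi(\eta-\xi)|^2\dif\eta .
\end{align*}
Hence $(1+|\xi|^r)|V|^2$ is integrable. If $s<\infty$, so is $|t|^s|V|^2$, and we put $T=1$. If $s=\infty$, we choose $T\ge1$ such that $V=0$ for $|t|>T$.

Consider the boxes $A_j=\{|t|\le T2^{jv},\ |\xi|\le2^{ju}\}$ and the shells $E_0=A_0$, $E_j=A_j\setminus A_{j-1}$. Outside their union, $V=0$. At each point of $E_j$, $j\ge1$, we have $|\xi|^r>2^{j-1}$ or, only if $s<\infty$, $|t|^s>2^{j-1}$. Therefore the numbers $c_j=2^{j/2}\|V\|_{L^2(E_j)}$ are square summable. By the Cauchy--Schwarz inequality,
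\begin{equation}\label{shell}
\iint_{E_j}|V|\le|A_j|^{1/2}\,2^{-j/2}c_j\lesssim c_j2^{-j\lambda}.
\end{equation}
So the integral \eqref{inversion} converges absolutely in $L^2(\R)$, and applying $Z$ gives
\[
Zg=\sum_{j\ge0}F_j,\qquad F_j=\iint_{E_j}V(t,\xi)\,Z\varphi_{t,\xi}\dif t\dif\xi .
\]
The sum
\[
Z\varphi_{t,\xi}(x,y)=\sum_k\e^{2\pi\im\xi(x-k)}\varphi(x-k-t)\e^{2\pi\im ky}
\]
has at most one non-zero term near any point, and for $|x|\le2$ its index satisfies $|k|\le|t|+3$. There, this function and its derivatives in $x$ and $y$ are $O(1)$, $O(1+|\xi|)$ and $O(1+|t|)$, respectively. Together with \eqref{shell}, this proves \eqref{bounds}. As $|F_j|$ is periodic, the series converges uniformly on $\R^2$.

The existence of a zero is classical \cite[Lemma 8.4.2]{grochenig01}. If there were none, then $Zg=\e^{2\pi\im L}$ with $L$ continuous on $\R^2$. Quasi-periodicity would give $L(x,y+1)=L(x,y)+k$ and $L(x+1,y)=L(x,y)+y+l$ for fixed integers $k,l$. Then $L(1,1)-L(0,0)$ would equal both $k+l$ and $k+l+1$.
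\end{proof}

\section{Theorem \ref{main} -- First part}\label{first}

Suppose that $(u,v)$ is below or on $\Gamma_q$, and that an $(r,s)$-localised function $g$ generates an exact $(C_q)$-system. Increasing $u$ only weakens \eqref{moments}, and $\lambda-\delta(u+w)$ is continuous in $u$ and eventually negative. We may therefore assume that \eqref{one} holds. Then $0<\lambda<u$, by \eqref{less}.

Let $z_0\in Q$ be the zero of $Zg$ given by Lemma \ref{layers}. For $n\ge1$, let $R_n$ be the rectangle centred at $z_0$ with width $2^{-nu}$ and height $2^{-nw}/n$. By \eqref{one},
\[
|R_n|^\delta=2^{-n\lambda}n^{-\delta}.
\]
For $z\in R_n$, write $Zg(z)=\sum_j\big(F_j(z)-F_j(z_0)\big)$. Use the derivative bounds in \eqref{bounds} for $j\le n$, and the first bound for $j>n$. Since $w\ge v$ and $w\ge\lambda$, we obtain
\begin{align*}
|Zg(z)|&\lesssim\sum_{j\le n}c_j\Big(2^{-nu}2^{j(u-\lambda)}+\frac{2^{-nw}}{n}\,2^{j(w-\lambda)}\Big)+\sum_{j>n}c_j2^{-j\lambda}\\
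&\le2^{-n\lambda}\Big(d_n+\frac1n\sum_{j\le n}c_j\Big),
\end{align*}
where $d_n=\sum_jc_j2^{-\varepsilon|n-j|}$ and $\varepsilon=\min\{\lambda,u-\lambda\}>0$. Lemma \ref{criterion}$(b)$ and the Cauchy--Schwarz inequality now give
\[
n^{-\delta}\lesssim d_n+n^{-1/2}.
\]
As $\delta<1/2$, it follows that $d_n\gtrsim n^{-\delta}$ for large $n$, so $(d_n)\notin\ell^2$. But $(d_n)$ is the convolution of an $\ell^2$ sequence with an $\ell^1$ sequence. This contradiction proves part $(a)$. \qed

\section{A family of building blocks}\label{blocks}

From now on, $(u,v)$ is above $\Gamma_q$. We can thus fix $\mu$ with
\begin{equation}\label{mu}
\max\{\lambda,0\}<\mu<\delta(u+w).
\end{equation}
By \eqref{less} we have $4u\ge3u+v>1$, that is, $r<4$.

To place the zero at the origin, we work on $S=[-\frac12,\frac12]^2$ with the unitary map $U:L^2(\R)\to L^2(S)$ given by $Uf(x,y)=\e^{-\pi\im y}Zf(x+\frac12,y+\frac12)$. Explicitly,
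\begin{equation}\label{U}
\e^{\pi\im y}\,Uf(x,y)=\sum_{k\in\Z}(-1)^kf(x+\tfrac12-k)\,\e^{2\pi\im ky}.
\end{equation}

For an integer $M\ge1$, let $D_M(y)=\sin(\pi My)/(M\sin\pi y)$, with $D_M(0)=1$. Then $MD_M^2$ is the Fej\'er kernel, a trigonometric polynomial of degree $M-1$, and
\begin{equation}\label{fejer}
|D_M|\le1,\qquad|MD_M(y)\sin\pi y|\le1,\qquad\int_{-1/2}^{1/2}D_M^2=\frac1M .
\end{equation}
Fix a non-negative $\psi\in C_c^\infty(-\frac12,\frac12)$ that equals $1$ on $[-\frac14,\frac14]$. With $N_j=2^{ju}$ and $M_j=\lceil2^{jv}\rceil$, define on $S$
\begin{align*}
H_0(x,y)&=\sin\pi x\cos\pi y+\im\sin\pi y,\\
H_j(x,y)&=2^{-j\mu}\,\psi(N_jx)\,D_{M_j}(y)^2\,\big(N_jx\cos\pi y+\im M_j\sin\pi y\big),\qquad j\ge1,
\end{align*}
and let $g_j=U^{-1}H_j$. Comparing \eqref{U} with
\[
\e^{\pi\im y}H_0=-\frac{1-\sin\pi x}{2}+\frac{1+\sin\pi x}{2}\,\e^{2\pi\im y},
\]
we see that $g_0(t)=-\cos^2(\pi t/2)$ on $[-1,1]$ and $g_0=0$ elsewhere. Up to sign, this is the Hann window. It is $(r,s)$-localised, since $g_0''\in L^2(\R)$ and $r<4$.

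Zak transforms with two terms, like that of $g_0$, also underlie the compactly supported examples in \cite{hp,no}. Scaling the two variables differently around a singular point goes back to \cite{bcgp}.

\begin{lemma}\label{bumps}
Let $j\ge1$ and $B_j=\{|x|\le2^{-ju}/4,\ |y|\le2^{-jv}/4\}$.
\begin{enumerate}[label=$(\alph*)$]
\item We have $|H_j|\lesssim2^{-j\mu}$ on $S$, and $|H_j|\gtrsim2^{-j\mu}$ on $B_j\setminus B_{j+1}$.
\item For $g_j$, the first integral in \eqref{moments} is $\lesssim2^{-2j(\mu-\lambda)}$. So is the second if $s<\infty$. If $s=\infty$, then $g_j$ is supported in $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N_j$ and $M=M_j$, so that $2^{jv}\le M\le2\cdot2^{jv}$. The function $H_j$ vanishes for $|x|\ge1/(2N)$, and by \eqref{fejer},
\begin{equation}\label{size}
|H_j|+N^{-2}|\partial_x^2H_j|\lesssim2^{-j\mu}|D_M(y)|.
\end{equation}

$(a)$ The upper bound is contained in \eqref{size}. On $B_j$ we have $\psi(Nx)=1$, $\cos\pi y\ge1/2$ and $|\sin\pi y|\ge2|y|$. Also $M|y|\le1/2$, so $D_M(y)\ge2/\pi$. Hence $|H_j|\gtrsim2^{-j\mu}(N|x|+M|y|)$ on $B_j$. Outside $B_{j+1}$, either $N|x|>2^{-u}/4$ or $M|y|>2^{-v}/4$.

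$(b)$ In the variable $y$, the function $\e^{\pi\im y}H_j$ is a trigonometric polynomial with frequencies $1-M\le k\le M$. Its coefficients, as functions of $x$, belong to $C_c^\infty(-\frac12,\frac12)$. By \eqref{U}, the function $g_j$ is therefore smooth and supported in $[-M,M]$, and $Ug_j''=\partial_x^2H_j$. If $s=\infty$, then $M=1$. Since $U$ is unitary, \eqref{size} and \eqref{fejer} give
\[
\|g_j\|_2^2+N^{-4}\|g_j''\|_2^2\lesssim\frac{2^{-2j\mu}}{NM}\le2^{-j}\,2^{-2j(\mu-\lambda)}.
\]
The bound for the first integral now follows from Plancherel's theorem and $|\xi|^r=2^j|\xi/N|^r\le2^j(1+N^{-4}\xi^4)$. For the second, note that $|t|^s\le M^s\lesssim2^j$ on the support of $g_j$.
\end{proof}

\section{Theorem \ref{main} -- Second part}\label{second}

Set
\[
g=\sum_{j\ge0}g_j,\qquad H=Ug=\sum_{j\ge0}H_j .
\]
Since $\mu>0$, the second series converges uniformly by Lemma \ref{bumps}$(a)$. Thus the first converges in $L^2(\R)$, and $Zg$ is bounded. Since $\mu>\lambda$, Lemma \ref{bumps}$(b)$ and Minkowski's inequality show that $g$ is $(r,s)$-localised. By Lemma \ref{criterion}$(a)$, it remains to prove that $|H|^{-1/\delta}$ is integrable over $S$.

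For every $j\ge0$, the real part of $H_j(x,y)$ is a non-negative multiple of $x$, and the imaginary part is a non-negative multiple of $y$. The terms therefore cannot cancel:
\[
|H|\ge|H_j|\qquad\text{on }S,\text{ for all }j\ge0.
\]
The continuous function $H_0$ vanishes only at the origin, so $|H|\gtrsim1$ on $S\setminus B_1$. Up to a null set, $B_1$ is the union of the sets $B_j\setminus B_{j+1}$. On such a set, Lemma \ref{bumps}$(a)$ and the inequality $|H_0|\ge2|y|$ give $|H|\gtrsim2^{-j\mu}+|y|$. As $1/\delta>1$ and $\max\{v,\mu\}\ge w$, we get
\begin{align*}
\iint_{B_j\setminus B_{j+1}}|H|^{-1/\delta}
&\lesssim2^{-ju}\int_0^{2^{-jv}}\frac{\dif y}{(2^{-j\mu}+y)^{1/\delta}}\\
&\lesssim2^{-ju}\,2^{j\mu/\delta}\min\{2^{-jv},2^{-j\mu}\}
\le2^{-j(u+w-\mu/\delta)}.
\end{align*}
By \eqref{mu}, these bounds have a finite sum. This proves part $(b)$. \qed

\section{Concluding remarks}\label{remarks}

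\begin{remark}
Equation \eqref{one} accounts for the corner of $\Gamma_q$. The $j$-th layer has height about $2^{-j\lambda}$ and varies on the scale $2^{-jv}$ in $y$. But a smooth term such as $\sin\pi y$ already reaches this height at distance $2^{-j\lambda}$ from its zero. The smaller of the two lengths, $2^{-jw}$, is the one that matters, and the corner is where they coincide.
\end{remark}

\begin{remark}
Off the curve, the argument also covers $q=\infty$, where $\delta=1/2$ and \eqref{one} becomes $\lambda=u$, that is, $3u+v=1$. If $\lambda<u$, then Lemma \ref{criterion}$(a)$ and Sections \ref{blocks} and \ref{second} apply unchanged. If $\lambda>u$, the derivative bounds in \eqref{bounds} are summable. Then $|Zg(z)|\lesssim|z-z_0|$ on $Q$, so $1/Zg\notin L^2(Q)$. This rules out minimality, since the element $h$ dual to $g$ in a biorthogonal system would satisfy $Zg\,\overline{Zh}=1$. For the line $\lambda=u$ itself, see \cite{hp}.
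\end{remark}

\end{document}
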